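# Poisson inverse problems: a short proof of the rates for Galerkin information projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antoniadis and Bigot [*Ann. Statist.* **34** (2006) 2132–2158] estimate the intensity of an indirectly observed Poisson process by wavelet thresholding, Galerkin inversion and information projection. We give a short derivation of the Kullback–Leibler rates of this method. An identity between three positive numbers shows that information projection turns an $L^2$ bound into an entropy bound, with a constant independent of the dimension. This replaces the local theory of Barron and Sheu, and neither Gaussian coupling nor concentration of suprema is needed. The theorem of Antoniadis and Bigot on the linear estimator is obtained as stated. Their main theorem, on the adaptive estimator, is false as printed: no estimator attains the announced power of the logarithm. We prove it with the best possible power, after correcting the threshold and making explicit a boundedness condition at low smoothness.

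*AMS 2000 subject classifications.* Primary 62G07; secondary 65J10.

**1. Introduction.** Suppose that one observes a Poisson process $G$ with intensity $tKf$, where $K$ is a known operator that smooths by $\nu>0$ derivatives, $t$ is a large observation time and $f$ is an unknown positive function of $d$ variables. The aim is to recover $f$ by an estimator that is itself positive and that adapts to the smoothness $s$ of $f$. The loss is the Kullback–Leibler distance $\Delta$, and the rates are governed by the exponent
$$r=\frac{2s}{2s+2\nu+d}.$$

For Gaussian white noise, Cohen, Hoffmann and Reiss [8] threshold the wavelet coefficients of the data and then invert $K$ by a Galerkin scheme; see also Hoffmann and Reiss [12]. Antoniadis and Bigot [1] carried this method over to Poisson data. To enforce positivity they added an information projection onto an exponential family, in the manner of Barron and Sheu [2]. Their analysis uses the local existence and stability lemma of [2], a concentration inequality for suprema of Poisson integrals [14], a Gaussian coupling [7] and risk bounds for Gaussian thresholding. Thresholding and information projection were later combined for density deconvolution [4] and for spectral densities [3]. The latter paper relies on the same local lemma and obtains bounds in probability.

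Two convergence rates are stated in [1]. Theorem 4.2 there gives the rate $t^{-r}$ for a linear estimator, and we prove it in full. The main result, Theorem 5.1 there, asserts that an adaptive estimator has risk $O((t^{-1}\sqrt{\log t})^{r})$ when $\log f\in B^s_{p,p}$ and $1/p=1/2+s/(2\nu+d)$. **That statement cannot be proved as printed, and what we prove is a corrected version.** The differences are as follows.

(a) The rate is $(t^{-1}\log t)^r$. Theorem 5.2 below shows that no estimator does better, even if the constant may depend on $f$.

(b) The thresholds applied to the data in [1] contain a factor $2^{\nu|\lambda|}$, which costs a power of $t$ (Proposition 5.3). We replace it by an empirical factor of order one. We also discard scales so fine that a single point of $G$ dominates a coefficient. In the main case, where $\nu>d/2$ and the resolution is the smallest allowed, there are no such scales for large $t$.

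(c) The equations defining the estimator may have no solution, for instance when $G$ is empty, so its risk is undefined without a convention. We use a truncation. When $s>d/p$ it is inactive with probability $1-O(1/t)$.

(d) When $s<d/p$ the class considered in [1] contains nonintegrable functions, such as $\exp(\epsilon|x|^{-\alpha})$ near the origin with $0<\alpha<d/p-s$. The proof in [1] takes the intensities to be bounded. For $s\le d/p$ we assume known bounds on $f$, $1/f$ and $Kf$. For $s>d/p$ no such assumption is made, and the estimator uses no information about $f$.

The simplification lies in the treatment of the projection. The lemma of [2] keeps the logarithm of the estimator bounded. To do so it needs an error smaller than a constant times $N^{-1/2}$, where $N$ is the dimension of the family. This condition is not checked in the proof of Theorem 5.1 of [1], and at the resolution used there it can fail. We never bound the estimator. We bound only the function that is being projected, and we use the fact that the projection is a minimizer.

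The other ingredients are known. The Galerkin estimates and the $L^2$ argument follow [8]. That soft thresholding does not increase smoothness norms is an observation of Donoho [10]. Empirical thresholds for Poisson data appear in Reynaud-Bouret and Rivoirard [15]. The existence of entropy projections goes back to Csiszár [9] (see also [6]), and comparisons of divergences under a bounded ratio are familiar from Birgé and Massart [5]. Our lower bound combines the usual sparse construction [11, 12] with Baire's theorem.

Section 2 fixes the notation and Section 3 gives the projection inequality. The linear and the adaptive estimators are treated in Sections 4 and 5. All proofs are in the Appendix.

**2. Preliminaries and notation.** As in [1], we use periodic wavelets, on $E=[0,1)^d$ with Lebesgue measure. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(E)$. The loss is
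$$\Delta(f;\hat f)=\int\delta(f;\hat f),\qquad \delta(a;y)=a\log(a/y)-a+y\ge0 .$$
Constants $c,C,t_0$ may depend on $K$, on the wavelets and on the parameters of the function class. They never depend on $t$, $f$ or the resolution $j$.

Let $(\psi_\lambda)$ be an orthonormal basis of periodized compactly supported wavelets. The level of $\psi_\lambda$ is $|\lambda|\ge-1$, and level $-1$ consists of the constant $1$. Let $P_j$ be the orthogonal projection onto $V_j=\operatorname{span}\{\psi_\lambda:|\lambda|<j\}$, which has dimension $2^{jd}$. Compact support gives
$$\|\psi_\lambda\|_\infty\asymp2^{|\lambda|d/2},\quad \|\psi_\lambda\|_{L^1}\le C2^{-|\lambda|d/2},\quad \sum_{|\lambda|<j}\psi_\lambda^2\le C2^{jd},\quad \|P_ju\|_\infty\le C_0\|u\|_\infty. \tag{2.1}$$

With $\sigma=s+d/2-d/p$, we use the Sobolev and Besov (quasi-)norms
$$\|u\|_{H^a}^2=\sum_\lambda2^{2a|\lambda|}\langle u,\psi_\lambda\rangle^2,\qquad \|u\|_{B^s_{p,p}}^p=\sum_\lambda2^{p\sigma|\lambda|}|\langle u,\psi_\lambda\rangle|^p .$$
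Following [1], we take the wavelets regular enough for these to be equivalent to the usual norms of the spaces named in our hypotheses. Only $s>0$, $0<p\le2$ and $\sigma>0$ will occur. The function class is
$$F^s_{p,p}(M)=\{f=e^g:\ \|g\|_{B^s_{p,p}}\le M\}.$$

For $a\le b$, $v\in V_j$ and $z\perp V_j$, the definitions give
$$\|v\|_{H^b}\le2^{j(b-a)}\|v\|_{H^a},\qquad \|z\|_{H^a}\le2^{-j(b-a)}\|z\|_{H^b}. \tag{2.2}$$
Since $\ell^p\subset\ell^2$, we also have
$$\|u\|_{H^\sigma}\le\|u\|_{B^s_{p,p}}. \tag{2.3}$$
If $\sigma>d/2$, that is, if $s>d/p$, then for some $\gamma\in(0,1)$,
$$\|u\|_\infty\le C\|u\|^\gamma\|u\|_{H^\sigma}^{1-\gamma}\le C\|u\|_{H^\sigma}. \tag{2.4}$$
Indeed, for $d/2<a<\sigma$, Cauchy–Schwarz and (2.1) give $\|u\|_\infty\le C\|u\|_{H^a}$, and Hölder's inequality then applies with $\gamma=1-a/\sigma$.

We quote one standard result on function spaces ([16], Section 4.6.4). If $s>d\max(0,1/p-1)$, which holds here because $\sigma>0$, then
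$$\|uv\|_{B^s_{p,p}}\le C\big(\|u\|_\infty\|v\|_{B^s_{p,p}}+\|v\|_\infty\|u\|_{B^s_{p,p}}\big).$$
By induction, $\|u^n\|_{B^s_{p,p}}\le(CR)^n$ whenever $\|u\|_\infty+\|u\|_{B^s_{p,p}}\le R$. The $\min(p,1)$th power of the quasi-norm is subadditive, so power series can be summed. For such $u$ we obtain
$$\|e^u\|_{B^s_{p,p}}\le C(R),\qquad \|\log(1+u)\|_{B^s_{p,p}}\to0\ \text{ as }R\to0. \tag{2.5}$$

Throughout, $K$ is a bounded self-adjoint operator on $L^2$ satisfying the ellipticity condition of [1],
$$\langle Ku,u\rangle\asymp\|u\|^2_{H^{-\nu/2}}. \tag{2.6}$$
Let $K_j$ be the restriction of $P_jK$ to $V_j$, and let $Q_j=K_j^{-1}P_jK$ be the Galerkin projection.

LEMMA 2.1. *The operator $K_j$ is invertible, and $\|K_j^{-1}v\|\le C2^{j\nu}\|v\|$ for $v\in V_j$. For $a\ge0$ and $u\in H^a$,*
$$\|u-Q_ju\|_{H^a}\le C\|u-P_ju\|_{H^a}.$$
*In particular, $Q_j$ is bounded on $H^a$ uniformly in $j$.*

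It is part of the model that $h=Kf$ is nonnegative. We put
$$\beta_\lambda=\langle h,\psi_\lambda\rangle,\qquad \hat\beta_\lambda=\frac1t\int\psi_\lambda\,dG .$$
The only property of $G$ needed for the upper bounds is Campbell's formula [13]: for bounded $\varphi$,
$$\mathbb E\exp\Big(\int\varphi\,dG\Big)=\exp\Big(t\int(e^\varphi-1)h\Big). \tag{2.7}$$

**3. Information projection-based estimation.** Let $\mathcal E_j=\{e^v:v\in V_j\}$. Both estimators of [1] start from a preliminary estimate $\tilde f\in V_j$ and look for $\hat f\in\mathcal E_j$ with the same wavelet moments:
$$P_j\hat f=\tilde f. \tag{3.1}$$
Our analysis of this step rests on the following identity.

LEMMA 3.1. *For all $a,b,y>0$,*
$$\delta(a;y)+\delta(b;ay/b)=\Big(1+\frac ab\Big)\delta(b;y)+(a-b)\log\frac ab .$$
*Consequently, if $a,b\in[1/A,A]$, then for every $y>0$,*
$$\delta(a;y)\le(1+A^2)\,\delta(b;y)+A(a-b)^2. \tag{3.2}$$

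The variable $y$, which will be the value of the estimator, is unrestricted in (3.2). This is why the next bound needs no smallness condition and has a constant independent of $j$.

PROPOSITION 3.2. *Let $A\ge2$ and let $w$ be a measurable function with $1/A\le w\le A$. For every $j$ there is exactly one function $\Pi_jw\in\mathcal E_j$ such that $P_j\Pi_jw=P_jw$. If $f=e^g$ also satisfies $1/A\le f\le A$, then*
$$\Delta(f;\Pi_jw)\le A^\kappa\big(\|w-f\|^2+\|g-P_jg\|^2\big), \tag{3.3}$$
*where $\kappa$ depends only on the wavelets.*

So (3.1) is solvable as soon as $\tilde f$ lies between two positive constants. Interpolation gives a convenient sufficient condition.

COROLLARY 3.3. *Given $\sigma>d/2$ and $R>0$, there are $\eta>0$ and $A\geq2$ with the following property. If $f=e^g$ and $\tilde f\in V_j$ satisfy*
$$\|g\|_{H^\sigma}\le R,\qquad\|\tilde f-f\|_{H^\sigma}\le R,\qquad\|\tilde f-f\|\le\eta,$$
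*then $1/A\le\tilde f\le A$, the unique solution of (3.1) is $\Pi_j\tilde f$, and*
$$\Delta(f;\Pi_j\tilde f)\le A^\kappa\big(\|\tilde f-f\|^2+R^22^{-2j\sigma}\big).$$

**4. Linear estimation.** The linear estimator of [1] solves (3.1) with
$$\tilde f=K_j^{-1}\hat h,\qquad \hat h=\sum_{|\lambda|<j}\hat\beta_\lambda\psi_\lambda .$$
Since $K_j$ is symmetric, the coefficients of $\tilde f$ are $t^{-1}\int K_j^{-1}\psi_\lambda\,dG$, which is the form used in [1]. The next result contains Theorem 4.2 of that paper and asks nothing of $K$ beyond (2.6).

THEOREM 4.1. *Let $s>d/2$ and $2^j\asymp t^{1/(2s+2\nu+d)}$. For $t\ge t_0$ and $f\in F^s_{2,2}(M)$, with probability at least $1-C2^{-jd}$, equation (3.1) has a unique solution $\hat f\in\mathcal E_j$, and*
$$\Delta(f;\hat f)\le Ct^{-2s/(2s+2\nu+d)}.$$

**5. Nonlinear estimation.** We now take $s>0$ and $1/p=1/2+s/(2\nu+d)$; values $p<1$ are allowed. Then $\sigma=2\nu s/(2\nu+d)$, and
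$$p(\sigma+\nu)=2\nu,\qquad r=\frac{\sigma}{\sigma+\nu}=1-\frac p2. \tag{5.1}$$
In addition to (2.6), we make the assumption of Theorem 5.1 of [1]:
$$K\text{ maps }L^2\text{ onto }H^\nu\text{ and }B^s_{p,p}\text{ onto }B^{s+\nu}_{p,p}. \tag{5.2}$$
Both maps are isomorphisms, by (2.6) and the closed graph and open mapping theorems.

Let $j=j(t)$ be any integer with $2^{-j}\le t^{-1/(2\nu)}$, and set
$$\tau=\sqrt{\frac{\log t}{t}},\qquad \Lambda_t=\big\{\lambda:\ |\lambda|<j,\ \tau\|\psi_\lambda\|_\infty\le\tfrac12\big\}.$$
The thresholds are
$$\varepsilon_\lambda=(2+\hat v_\lambda)\,\tau,\qquad \hat v_\lambda=\frac1t\int\psi_\lambda^2\,dG .$$
With the soft thresholding rule $T_\varepsilon(x)=\operatorname{sign}(x)(|x|-\varepsilon)_+$, the preliminary estimate is
$$\tilde f=K_j^{-1}\tilde h,\qquad \tilde h=\sum_{\lambda\in\Lambda_t}T_{\varepsilon_\lambda}(\hat\beta_\lambda)\,\psi_\lambda .$$
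Finally, write $[u]_A=\min(A,\max(1/A,u))$.

THEOREM 5.1. *Assume (2.6) and (5.2), and let $t\ge t_0$.*

(i) *If $s>d/p$, the estimator $\hat f_t=\Pi_j[\tilde f]_{\log t}$ satisfies, for all $f\in F^s_{p,p}(M)$,*
$$\mathbb E\,\Delta(f;\hat f_t)\le C\Big(\frac{\log t}{t}\Big)^{2s/(2s+2\nu+d)}. \tag{5.3}$$
*With probability at least $1-C/t$ the truncation is inactive, so that $\hat f_t$ is the unique solution of (3.1).*

(ii) *For any $s>0$ and $A\ge2$, the estimator $\hat f_t=\Pi_j[\tilde f]_A$ satisfies (5.3) for all $f\in F^s_{p,p}(M)$ such that $1/A\le f\le A$ and $Kf\le A$.*

Neither estimator depends on $s$, $p$ or $M$, and no upper bound on $j(t)$ is required. The next two results are not used in the proof of Theorem 5.1. They show that corrections (a) and (b) of the Introduction, to the rate and to the factor $2^{\nu|\lambda|}$, cannot be avoided.

THEOREM 5.2. *Assume (2.6), (5.2), $s>d/p$ and $\inf K1>0$. Let $(\hat f_t)$ be any nonnegative estimators, and let $0<\rho_t=o((t^{-1}\log t)^r)$. For every $M>0$ there is an $f\in F^s_{p,p}(M)$, with $Kf>0$, such that*
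$$\limsup_{t\to\infty}\rho_t^{-1}\,\mathbb E_f\,\Delta(f;\hat f_t)=\infty .$$

The hypotheses hold for the Bessel potential $K=(I-\nabla^2)^{-\nu/2}$, for example with $d=\nu=s=1$ and $p=6/5$. The choice $\rho_t=(t^{-1}\sqrt{\log t})^r$ then contradicts the bound printed in Theorem 5.1 of [1], however its estimator is interpreted.

PROPOSITION 5.3. *Let $s>d/p$ and $K\psi_\lambda=2^{-\nu|\lambda|}\psi_\lambda$. Form $\tilde f$ as in [1], by thresholding each $\hat\beta_\lambda$, $|\lambda|<j$, at $2^{\nu|\lambda|}\tau$. For $t\ge t_0$ there is an $f\in F^s_{p,p}(M)$, with $Kf>0$, such that with probability at least $1/2$ any solution $\hat f\in\mathcal E_j$ of (3.1) satisfies*
$$\Delta(f;\hat f)\ge c\Big(\frac{\log t}{t}\Big)^{\sigma/(\sigma+2\nu)}.$$

This exponent is smaller than $r=\sigma/(\sigma+\nu)$. In the white-noise analysis of [12], the factor $2^{\nu|\lambda|}$ is likewise used only when thresholding comes after the inversion.

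**6. Conclusions.** Once a preliminary estimate lies between two positive constants, information projection costs only a constant factor and an approximation term, whatever the dimension. The analysis of the Poisson inverse problem then reduces to an $L^2$ estimate, for which Campbell's formula suffices. Proposition 3.2 involves neither the operator nor the noise, so it is also available for other estimators built by moment matching. We make no claim for $s\le d/p$ without the bounds assumed in Theorem 5.1(ii).

## APPENDIX: PROOFS OF THE MAIN RESULTS

We begin with the deterministic statements.

PROOF OF LEMMA 2.1. For $v\in V_j$, (2.6) and (2.2) give $\langle K_jv,v\rangle\ge c2^{-j\nu}\|v\|^2$, which proves the first assertion.

The operator $Q_j$ is the orthogonal projection onto $V_j$ for the inner product $\langle K\cdot,\cdot\rangle$. By (2.6) it is therefore uniformly bounded for the $H^{-\nu/2}$ norm. With $z=u-P_ju$ we have $u-Q_ju=z-Q_jz$, and (2.2) yields
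$$\|Q_jz\|_{H^a}\le2^{j(a+\nu/2)}\|Q_jz\|_{H^{-\nu/2}}\le C2^{j(a+\nu/2)}\|z\|_{H^{-\nu/2}}\le C\|z\|_{H^a}.\qquad\square$$

PROOF OF LEMMA 3.1. Both sides of the identity equal
$$(a-b)\log a+2b\log b-(a+b)\log y-a-b+y+ay/b .$$
For (3.2), use $\delta(b;ay/b)\ge0$, $a/b\le A^2$ and $|\log(a/b)|\le A|a-b|$. $\square$

PROOF OF PROPOSITION 3.2. For $v\in V_j$ put $u=v-\log w$. Since $e^u-1-u\ge(|u|-1)_+$,
$$\Delta(w;e^v)=\int w\,(e^u-1-u)\ge A^{-1}\big(\|u\|_{L^1}-1\big).$$
Thus $v\mapsto\Delta(w;e^v)$ is coercive on the finite-dimensional space $V_j$. It is also smooth and strictly convex, with gradient $P_j(e^v-w)$. So it has exactly one critical point, which is its minimizer. This defines $\Pi_jw$.

By (3.2) and the minimizing property,
$$\begin{aligned}\Delta(f;\Pi_jw)&\le(1+A^2)\,\Delta(w;\Pi_jw)+A\|w-f\|^2\\&\le(1+A^2)\,\Delta(w;e^{P_jg})+A\|w-f\|^2 .\end{aligned}$$
Now take $u=P_jg-\log w$. We have $|u|\le(C_0+1)\log A$ by (2.1), and $|u|\le|g-P_jg|+A|w-f|$. Since $e^u-1-u\le\frac12u^2e^{|u|}$,
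$$\Delta(w;e^{P_jg})\le\tfrac12A^{C_0+2}\|u\|^2\le A^{C_0+4}\big(\|w-f\|^2+\|g-P_jg\|^2\big).$$
Hence (3.3) holds with $\kappa=C_0+7$. $\square$

PROOF OF COROLLARY 3.3. By (2.4), there is an $A\ge2$, depending only on $\sigma$, $R$ and the wavelets, such that $2/A\le f\le A/2$. By (2.4) again, $\|\tilde f-f\|_\infty\le C\eta^\gamma R^{1-\gamma}$, which is at most $1/A$ for small $\eta$. Hence $1/A\le\tilde f\le A$. Apply Proposition 3.2 with $w=\tilde f$, and note that $\|g-P_jg\|\le R2^{-j\sigma}$ by (2.2). $\square$

We turn to the two convergence theorems.

PROOF OF THEOREM 4.1. By (2.4) and (2.5), $\|f\|_{H^s}\le C$, and so $\|h\|\le C$. Put
$$N=2^{jd}\le Ct,\qquad S=\sum_{|\lambda|<j}\psi_\lambda^2\le CN,\qquad Z=\|\hat h-P_jh\|^2=\sum_{|\lambda|<j}(\hat\beta_\lambda-\beta_\lambda)^2 .$$
By (2.7), the joint cumulant of $\int\varphi_1\,dG,\dots,\int\varphi_n\,dG$ is $t\int\varphi_1\cdots\varphi_nh$. Therefore $\mathbb EZ=t^{-1}\int Sh\le CN/t$ and, by Bessel's inequality,
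$$\operatorname{Var}Z=\frac2{t^2}\sum_{|\lambda|,|\mu|<j}\langle h\psi_\lambda,\psi_\mu\rangle^2+\frac1{t^3}\int S^2h\le\frac2{t^2}\int Sh^2+\frac1{t^3}\int S^2h\le\frac{CN}{t^2}.$$
By Chebyshev's inequality, $Z\le CN/t$ with probability at least $1-C/N$. On that event Lemma 2.1 gives
$$\|\tilde f-Q_jf\|=\|K_j^{-1}(\hat h-P_jh)\|\le C2^{j\nu}\sqrt{N/t}\le C2^{-js},$$
and then $\|\tilde f-Q_jf\|_{H^s}\le C$ by (2.2). The function $f-Q_jf$ obeys the same two bounds, by Lemma 2.1 and (2.2). Hence $\|\tilde f-f\|\le C2^{-js}$ and $\|\tilde f-f\|_{H^s}\le C$. For large $t$, Corollary 3.3 applies with $\sigma=s$, and $2^{-2js}\asymp t^{-r}$. $\square$

PROOF OF THEOREM 5.1. In both cases $1/A\le f\le A$ and $h\le A$ for a constant $A$. In case (ii) this is assumed, and in case (i) it follows from (2.3)–(2.5) and (5.2). By (2.5) and (5.2),
$$\|f\|_{B^s_{p,p}}+\|h\|_{B^{s+\nu}_{p,p}}\le C .$$

*Control of the noise.* Fix $\lambda\in\Lambda_t$ and let $x=\pm\tau\psi_\lambda$, so that $|x|\le1/2$. In this range $e^{x-x^2}-1\le x$ and $e^{x^2}-1\le2x^2$. Applying (2.7) to $\varphi=x-x^2$ and to $\varphi=x^2$ gives
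$$\mathbb E\exp\big(\pm t\tau(\hat\beta_\lambda-\beta_\lambda)-t\tau^2\hat v_\lambda\big)\le1,\qquad \mathbb E\exp(t\tau^2\hat v_\lambda)\le\exp(2At\tau^2).$$
Since $t\tau^2=\log t$, Markov's inequality shows that
$$\mathbb P\big(|\hat\beta_\lambda-\beta_\lambda|>\varepsilon_\lambda\big)\le2t^{-2},\qquad\mathbb P(\hat v_\lambda>2A+2)\le t^{-2}.$$
By (2.1), $\Lambda_t$ has at most $C\tau^{-2}\le Ct$ elements. Hence the event
$$\Omega=\big\{|\hat\beta_\lambda-\beta_\lambda|\le\varepsilon_\lambda\le(2A+4)\tau\ \text{ for all }\lambda\in\Lambda_t\big\}$$
has probability at least $1-C/t$.

*Error in $L^2$.* Work on $\Omega$ and write $\tilde h_\lambda=\langle\tilde h,\psi_\lambda\rangle$. If $\lambda\in\Lambda_t$, then $\tilde h_\lambda$ lies between $0$ and $\beta_\lambda$, within $2\varepsilon_\lambda$ of $\beta_\lambda$. If $|\lambda|<j$ and $\lambda\notin\Lambda_t$, then $\tilde h_\lambda=0$, and $|\beta_\lambda|\le A\|\psi_\lambda\|_{L^1}\le C\tau$ by (2.1). So for all $|\lambda|<j$,
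$$|\tilde h_\lambda|\le|\beta_\lambda|,\qquad |\tilde h_\lambda-\beta_\lambda|\le\min(|\beta_\lambda|,C\tau). \tag{A.1}$$
By (5.1), it follows that
$$\|\tilde h-P_jh\|_{H^\nu}^2\le C\tau^{2-p}\sum_\lambda2^{2\nu|\lambda|}|\beta_\lambda|^p=C\tau^{2r}\|h\|_{B^{s+\nu}_{p,p}}^p\le C\tau^{2r}.$$
On $V_j$ we have $K_j^{-1}=Q_jK^{-1}$, and thus
$$\tilde f-f=Q_jK^{-1}(\tilde h-P_jh)+(Q_jf-f).$$
Also $2^{-2j\sigma}\le t^{-\sigma/\nu}\le\tau^{2r}$. Lemma 2.1, (5.2), (2.2) and (2.3) now give, on $\Omega$,
$$\|\tilde f-f\|^2+\|g-P_jg\|^2\le C\big(\tau^{2r}+2^{-2j\sigma}\big)\le C\tau^{2r}. \tag{A.2}$$

*Part* (ii). Let $w=[\tilde f]_A$. Then $|w-f|\le\min(|\tilde f-f|,A)$. By (3.3) and (A.2), the loss is at most $C\tau^{2r}$ on $\Omega$ and at most $C$ elsewhere. The risk is therefore at most $C\tau^{2r}+C/t\le C\tau^{2r}$.

*Part* (i). On $\Omega$, Lemma 2.1, (2.3), (5.2) and the first inequality in (A.1) give
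$$\|\tilde f\|_{H^\sigma}=\|Q_jK^{-1}\tilde h\|_{H^\sigma}\le C\|K^{-1}\tilde h\|_{B^s_{p,p}}\le C\|\tilde h\|_{B^{s+\nu}_{p,p}}\le C\|h\|_{B^{s+\nu}_{p,p}}\le C .$$
Together with (A.2), this shows that Corollary 3.3 applies on $\Omega$ for large $t$. There $\tilde f$ lies between two positive constants, so the truncation at $\log t$ is inactive, $\hat f_t$ solves (3.1), and the loss is at most $C\tau^{2r}$.

Outside $\Omega$, (3.3) with $\log t$ in place of $A$ bounds the loss by $C(\log t)^{\kappa+2}$. The contribution to the risk is at most $C(\log t)^{\kappa+2}/t$, which is $o(\tau^{2r})$ because $r<1$. $\square$

It remains to justify the corrections. We use the elementary bounds
$$(\sqrt a-\sqrt y)^2\le\delta(a;y)\le(a-y)^2/y, \tag{A.3}$$
both of which follow from $\log x\le x-1$. Let $U$ be a small open ball around the constant $1$ in $B^s_{p,p}$. Under the hypotheses of Theorem 5.2, (2.3)–(2.5) and (5.2) allow us to choose $U$ so that every $f\in U$ satisfies
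$$f\in F^s_{p,p}(M),\qquad \tfrac12\le f\le2,\qquad c\le Kf\le C .$$

PROOF OF THEOREM 5.2. Suppose that the conclusion fails. Then $U$ is the union of the sets
$$U_n=\{f\in U:\ \mathbb E_f\Delta(f;\hat f_t)\le n\rho_t\text{ for all }t\ge n\}.$$
With respect to the Poisson law of constant intensity $t$, the law of $G$ has density $\exp\big(\int\log(Kf)\,dG+t\int(1-Kf)\big)$. Convergence in $B^s_{p,p}$ implies uniform convergence of $f$ and of $Kf$. Fatou's lemma therefore shows that each $U_n$ is closed in $U$. By Baire's theorem, some $U_n$ contains a closed ball with center $f_0$ and radius $\eta$, and $\eta$ may be taken as small as we wish.

Let $\ell$ be the least integer with $2^{\ell(\sigma+\nu)}\ge1/\tau$, and put $\zeta=\eta2^{-\ell\sigma}$. Then $\zeta^2\asymp\eta^2\tau^{2r}$. The functions
$$f_\lambda=f_0+\zeta\psi_\lambda,\qquad|\lambda|=\ell,$$
lie in $U_n$, and their number $m$ satisfies $\log m\ge c\log t$. For every $u\in L^2$,
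$$|\langle K\psi_\lambda,u\rangle|=|\langle\psi_\lambda,Ku\rangle|\le2^{-\nu\ell}\|Ku\|_{H^\nu}\le C2^{-\nu\ell}\|u\|,$$
so $\|K\psi_\lambda\|\le C2^{-\nu\ell}$. By (A.3), the Kullback–Leibler divergence between the laws of $G$ under $f_\lambda$ and under $f_0$ is
$$t\,\Delta(Kf_\lambda;Kf_0)\le Ct\zeta^22^{-2\nu\ell}\le C\eta^2\log t,$$
with $C$ independent of $\eta$.

Fano's inequality states that any rule for selecting $\lambda$ errs with average probability at least $1-(D+\log2)/\log m$, where $D$ bounds these divergences. For small $\eta$ and large $t$ this is at least $1/2$.

For $\lambda\neq\mu$ we have $\|\sqrt{f_\lambda}-\sqrt{f_\mu}\|^2\ge\|f_\lambda-f_\mu\|^2/8=\zeta^2/4$. Select the $\lambda$ for which $\sqrt{f_\lambda}$ is nearest to $\hat f_t^{1/2}$. If the truth is $f_\lambda$ and this rule errs, then $\Delta(f_\lambda;\hat f_t)\ge\zeta^2/16$ by (A.3). So some $f_\lambda\in U_n$ has risk at least $\zeta^2/32\ge c\eta^2\tau^{2r}$. For large $t$ this exceeds $n\rho_t$, a contradiction. $\square$

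PROOF OF PROPOSITION 5.3. Let $\ell$ be the least integer with $2^{\ell(\sigma+2\nu)}\ge1/\tau$. Then $\ell<j$ for large $t$. Fix $\lambda$ with $|\lambda|=\ell$ and take
$$f=1+\zeta\psi_\lambda,\qquad\zeta=\eta2^{-\ell\sigma},$$
with $\eta\le1/2$ so small that $f\in U$.

The coefficient $\hat\beta_\lambda$ has mean $\zeta2^{-\nu\ell}\le\frac122^{\nu\ell}\tau$ and variance at most $C/t$. By Chebyshev's inequality it is thresholded to zero with probability at least $1-C/\log t$. In that case any solution of (3.1) has $\langle\hat f,\psi_\lambda\rangle=0$, that is, $\int\hat f(1-f)=0$. Using $-\log\hat f\ge1-\hat f$, $\int f=1$ and (A.3), we get
$$\Delta(f;\hat f)\ge\int f\log f+\int\hat f(1-f)=\Delta(f;1)\ge\frac{\zeta^2}8\ge c\,\tau^{2\sigma/(\sigma+2\nu)}.\qquad\square$$

## REFERENCES

[1] ANTONIADIS, A. and BIGOT, J. (2006). Poisson inverse problems. *Ann. Statist.* **34** 2132–2158. arXiv:math/0601099.

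[2] BARRON, A. R. and SHEU, C.-H. (1991). Approximation of density functions by sequences of exponential families. *Ann. Statist.* **19** 1347–1369.

[3] BIGOT, J., BISCAY LIRIO, R., LOUBES, J.-M. and MUÑIZ ALVAREZ, L. (2009). Adaptive estimation of spectral densities via wavelet thresholding and information projection. arXiv:0912.2026.

[4] BIGOT, J. and VAN BELLEGEM, S. (2009). Log-density deconvolution by wavelet thresholding. *Scand. J. Statist.* **36** 749–763.

[5] BIRGÉ, L. and MASSART, P. (1998). Minimum contrast estimators on sieves: Exponential bounds and rates of convergence. *Bernoulli* **4** 329–375.

[6] BORWEIN, J. M. and LEWIS, A. S. (1991). Duality relationships for entropy-like minimization problems. *SIAM J. Control Optim.* **29** 325–338.

[7] CAVALIER, L. and KOO, J.-Y. (2002). Poisson intensity estimation for tomographic data using a wavelet shrinkage approach. *IEEE Trans. Inform. Theory* **48** 2794–2802.

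[8] COHEN, A., HOFFMANN, M. and REISS, M. (2004). Adaptive wavelet Galerkin methods for linear inverse problems. *SIAM J. Numer. Anal.* **42** 1479–1501.

[9] CSISZÁR, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. *Ann. Probab.* **3** 146–158.

[10] DONOHO, D. L. (1995). De-noising by soft-thresholding. *IEEE Trans. Inform. Theory* **41** 613–627.

[11] DONOHO, D. L., JOHNSTONE, I. M., KERKYACHARIAN, G. and PICARD, D. (1996). Density estimation by wavelet thresholding. *Ann. Statist.* **24** 508–539.

[12] HOFFMANN, M. and REISS, M. (2008). Nonlinear estimation for linear inverse problems with error in the operator. *Ann. Statist.* **36** 310–336.

[13] KINGMAN, J. F. C. (1993). *Poisson Processes.* Oxford Univ. Press.

[14] REYNAUD-BOURET, P. (2003). Adaptive estimation of the intensity of inhomogeneous Poisson processes via concentration inequalities. *Probab. Theory Related Fields* **126** 103–153.

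[15] REYNAUD-BOURET, P. and RIVOIRARD, V. (2010). Near optimal thresholding estimation of a Poisson intensity on the real line. *Electron. J. Stat.* **4** 172–238.

[16] RUNST, T. and SICKEL, W. (1996). *Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations.* de Gruyter, Berlin.
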